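\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Thickness, fractional colorings, and cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\begin{document}
\maketitle

\begin{abstract}
A union of $t$ planar graphs is $6t$-colorable, and for $t\ge 3$ the largest complete graph that is such a union is $K_{6t-2}$. It is an old problem to decide whether complete graphs need the most colors among these unions. We settle the fractional version of this problem up to an additive error that tends to zero: the fractional chromatic number of a graph of thickness $t$ is at most $6t-2+o(1)$ as $t\to\infty$. No assumption is made on the order or the degrees of the graph. The proof is by induction on a stronger statement, in which the independent sets must be chosen inside a random set of vertices.
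\end{abstract}

\section{Introduction}

The {\it thickness} of a graph is the least number of planar graphs whose union it is. In 1959 Ringel~\cite{R} asked how many colors a graph of thickness two can require. This is the Earth--Moon problem. Sulanke showed that nine colors can be necessary~\cite{Ga}, and Euler's formula shows that twelve suffice. Gethner and Sulanke~\cite{GS} studied the independence ratio of these graphs, and Szeider~\cite{Sz} recently proved that nine colors suffice when the independence number is two. The book of Jensen and Toft~\cite{JT} gives more of the history.
\smallskip

For general $t$, Euler's formula gives the upper bound $6t$. The determination of the thickness of complete graphs~\cite{AG,BH} shows that $K_{6t-2}$ has thickness $t$ when $t\ge3$. So the largest chromatic number is $6t-2$, $6t-1$, or $6t$ (see also~\cite{W}). Albertson, Cranston, and Fox~\cite{ACF} compare three ways of relaxing planarity: genus, crossing number, and thickness. Complete graphs maximize the chromatic number on every surface. Albertson conjectured the same for crossing number, and a proof has been announced~\cite{Sa}. The third case is the following.

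\begin{problem}\label{prob}
For $t\ge 3$, is every graph of thickness $t$ colorable with $6t-2$ colors?
\end{problem}

We do not solve Problem~\ref{prob}, but we solve its fractional relaxation asymptotically. The {\it fractional chromatic number} $\chi_f(G)$ is the least $x$ such that some random independent set contains each vertex with probability at least $1/x$.

\begin{theorem}\label{main}
For every $\delta>0$ and all sufficiently large $t$, every graph $G$ of thickness at most $t$ satisfies $\chi_f(G)\le 6t-2+\delta$.
\end{theorem}

Since $\chi_f(K_{6t-2})=6t-2$, this is best possible apart from the term $\delta$.
\smallskip

The usual route to such a bound is to compare Euler's formula with a lower bound on the number of edges in a critical graph, such as that of Kostochka and Yancey~\cite{KY}. The closest earlier result of this kind is due to Kelly and Postle~\cite{KP}. It implies that, for large $t$, Problem~\ref{prob} has a positive answer for graphs whose clique number falls short of $6t$ by a suitable power of $\log t$. For larger cliques, edge counts are not enough. The Haj\'os join of two copies of $K_{6t-1}$ has $12t-3$ vertices and independence number two, so its fractional chromatic number is at least $6t-\frac32$. Yet each of its subgraphs with $n\ge3$ vertices has at most $t(3n-6)$ edges. So we have to use the drawings.
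\smallskip

There is a second obstacle. If we delete a large clique and color the rest by induction, then a color class may dominate the clique by means of many unrelated vertices. We prevent this by requiring the independent set to lie in a random set that omits each vertex with a small probability. Then, with high probability, only vertices with many neighbors in the clique can matter, and there are few enough of these to control in the plane.
\smallskip

Section~\ref{sec2} sets up the stronger statement. Section~\ref{sec3} describes the large cliques in a smallest counterexample, and Section~\ref{sec4} treats the other vertices. Section~\ref{sec5} contains the reductions, and Section~\ref{sec6} improves the bound given by Euler's formula. We combine these results in Section~\ref{sec7}.

\section{Coloring inside a random set}\label{sec2}

Fix $0<\delta<1/10$. Let $M=\lceil 2/\delta\rceil$ and $\rho=1-\delta/8$. Let $\sigma$ be an integer that is large in terms of $M$, and put
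$$r=\sigma^4,\qquad \varepsilon=\sigma^{-5},\qquad D=9\sigma^9 .$$
Let $t$ be large in terms of all of these, and put $q=6t-2$ and $\kappa=q+\delta$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $t\to\infty$.

A graph $H$ of thickness at most $t$ comes with a partition of its edges into spanning plane graphs $H_1,\dots,H_t$, called {\it layers}. The graph $K_{q+1}$ has no such partition, since
\begin{equation}\label{one}
\binom{q+1}2=t\bigl(3(q+1)-6\bigr)+1 .
\end{equation}
This yields our basic reduction.

\begin{lemma}\label{ident}
Let $H$ have thickness at most $t$, let $Y$ be a set of $q+1$ vertices, and let $x\in Y$. Suppose that $Y-x$ is a clique, or that $Y$ has at most three nonadjacent pairs and one of them contains $x$. Then some $z\in Y-x$ is not adjacent to $x$, and deleting $Y\setminus\{x,z\}$ and identifying $z$ with $x$ gives a graph of thickness at most $t$.
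\end{lemma}
\begin{proof}
Suppose $Y-x$ is a clique. Let $F_i$ be the face of $H_i[Y-x]$ that contains $x$. If every vertex of $Y-x$ were on the boundary of some $F_i$, then by drawing stars in these faces we could split $K_{q+1}$ into $t$ planar graphs. So some $z$ is on none of these boundaries. After we delete $Y\setminus\{x,z\}$, the vertices $x$ and $z$ lie in different components of every layer, and we can identify them.

In the second case, (\ref{one}) shows that every $H_i[Y]$ has at least $3|Y|-8$ edges, so it is connected. Let $z$ be any nonneighbor of $x$ in $Y-x$, contract $Y$ in every layer, and delete the unwanted edges.
\end{proof}

A {\it scheme} for $H$ is a random pair $(R,I)$ in which $R$ contains each vertex independently with probability $\rho$, and $I$ is an independent subset of $R$. Let $\psi(H)$ be the least $x$ such that some scheme has $\Pr(v\in I)\ge1/x$ for all $v$. By discarding vertices from $I$ at random, we can make all of these probabilities equal to $1/x$. Clearly $\chi_f(H)\le\psi(H)$, so the next result implies Theorem~\ref{main}.

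\begin{theorem}\label{strong}
Every graph $H$ of thickness at most $t$ satisfies $\psi(H)\le\kappa$.
\end{theorem}

From now on $G=(V,E)$ is a counterexample with the fewest vertices, $n=|V|$, and $\psi=\psi(G)>\kappa$. If a scheme for $H-v$ avoids $N(v)$ with probability $p$, then it extends to $H$ with $\Pr(v\in I)=\rho p$. Since $\rho(1+\delta)\ge 1$, the minimum degree of $G$ is at least $q$. Since every subgraph of $G$ has a vertex of degree at most $q+1$, we also have $\psi\le q+3$.

By the minimax theorem there is a nonnegative weight function $w\ne0$ on $V$ such that every scheme for $G$ has $\mathbb E\,w(I)\le w(V)/\psi$. In particular,
\begin{equation}\label{no}
\text{no scheme for $G$ satisfies }\ \kappa\,\mathbb E\,w(I)\ge w(V).
\end{equation}
By minimality, all weights are positive. Fix a scheme $\mu$ for $G$ in which every vertex has probability $1/\psi$. It maximizes $\mathbb E\,w(I)$. So under $\mu$ the set $I$ is, with probability one, an independent subset of $R$ of maximum weight.

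The {\it mass} of an event is its probability multiplied by $\psi$ when we work with $\mu$, and by $\kappa$ otherwise. The mass of a vertex $v$ is the mass of the event $v\in I$. When we {\it take a scheme} for a smaller graph of thickness at most $t$, we give each vertex mass one. We extend its set $R$ to the missing vertices of $G$ by independent choices.

\section{Large cliques}\label{sec3}

Consider the cliques of size $q-r$ that send at most $3rq$ edges to the rest of $G$, with at most $q/10$ of these at any one vertex of the clique. Fix a maximal family of disjoint such cliques. We call its members {\it cores}, and we let $N$ be their number.

Let $K$ be a core. Put $a=(3D)^{-D}/100$ and $h_j=q^{1-a(3D)^j}$ for $0\le j\le D$. For some $j<D$, the outside vertices whose number of neighbors in $K$ lies in $[h_{j+1},h_j)$ send at most $3rq/D=\varepsilon q/3$ edges to $K$. Put $c=a(3D)^j$. The {\it hubs} of $K$ are the outside vertices with at least $h_j$ neighbors in $K$. There are at most $3rq^{c}\le q^{1/50}$ of them, and $h_j\ge q^{0.99}$.

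Set aside the ends in $K$ of the at most $\varepsilon q/3$ edges above, and also the vertices with more than $D$ neighbors outside $K$. Group the remaining vertices of $K$ according to the set of hubs adjacent to them, and set aside the groups of size less than $q^{1-2Dc}$. There are at most $(3rq^c+1)^D$ groups, so altogether we have set aside at most $\varepsilon q$ vertices.

We call the surviving vertices {\it typical} and their groups {\it classes}. The set of hubs adjacent to a class is its {\it profile}. A typical vertex is not a hub of any core. Its neighbors outside $K$ that are not hubs of $K$ are its {\it light} neighbors. A typical vertex is {\it clear} if it lies in $R$ and none of its light neighbors does.

A light neighbor has fewer than $q^{1-3Dc}$ neighbors in $K$. So any set containing a third of a class contains at least $q^{a}$ vertices of that class with pairwise disjoint sets of light neighbors. These are clear independently, each with probability at least $\rho(1-\rho)^D$. By Chernoff's bound,
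\begin{equation}\label{clear}
\text{with probability at least $1-q^{-4}$, at least $\log q$ of them are clear.}
\end{equation}
We say that $K$ is {\it regular} in an outcome if each class has at least $\log q$ clear vertices with pairwise disjoint sets of light neighbors. This fails with probability at most $q^{-3}$.

Suppose that $K$ is regular and that $I$ misses both $K$ and some profile. Then we can add to $I$ a clear vertex with that profile. We call this {\it filling} $K$. Clear vertices in different cores are nonadjacent, so we may fill several cores at once.

A set {\it covers} $K$ if it meets every profile. A {\it pin} of $K$ is a vertex that lies in every profile. A pin has too many neighbors in $K$ to belong to any core. Let $Q_K$ consist of $K$ and its pins, and let $Z_K$ be a smallest profile, so that $|Z_K|\le4r$. Define
$$k(K)=q+1-|Q_K|\qquad\text{and}\qquad \ell(K)=|Z_K\setminus Q_K| .$$
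We drop $K$ from the notation when it is understood. Each pin misses at most $\varepsilon q$ vertices of $K$, so $Q$ has $O(q/\sigma)$ nonadjacent pairs. By Euler's formula, any $q+2$ vertices have at least $3t$ nonadjacent pairs. Hence $k\ge0$.

\begin{lemma}\label{weights}
All typical vertices of a core $K$ have the same weight $\lambda_K$, and no vertex of $K$ is heavier. Moreover $\ell\ge k$.
\end{lemma}
\begin{proof}
Let $v\in K$ be typical, and let $A$ be the set of vertices of $K$ heavier than $v$. Under $\mu$, with positive probability $v\in I$ and $K$ is regular. Then any clear vertex in the class of $v$ can replace $v$. Hence $|K\setminus A|\ge\log q$.

The event that $I$ meets $K\setminus A$ has mass $|K\setminus A|$. On this event each vertex of $A\cap R$ has a neighbor in $I\setminus K$. If $|A|\ge q/2$, then $A$ contains a third of some class, and (\ref{clear}) gives $|K\setminus A|\le D+1$. If $0<|A|<q/2$, then any one vertex of $A$ gives $|K\setminus A|\le(1-\rho)\psi+q/10$. Both are impossible, so $A$ is empty.

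If $\ell<k$, then $|Z|\le r$. Take a scheme for $G-K$ and fill $K$ whenever possible. We succeed with mass at least $\kappa-r-o(1)\ge|K|$, contrary to~(\ref{no}).
\end{proof}

A vertex is {\it weak} if it lies in a core and has at most $\varepsilon q$ neighbors outside that core. All other vertices are {\it strong}. A core contains at most $3r/\varepsilon$ strong vertices. An independent set $J$ with $|J|\le M+1$ is {\it rich} if $w(J)$ exceeds the sum of $\lambda_K$ over the cores $K$ that $J$ meets or covers.

\begin{lemma}\label{rich}
For any family of disjoint rich sets there are numbers $e_J\ge0$ with $\sum_Je_J=O(qN/\sigma)$ such that each $J$ in the family has at least $q-3|J|-e_J$ strong neighbors.
\end{lemma}
\begin{proof}
We work with $\mu$. Call an outcome {\it bad} for $J$ if there is a core $K$, neither met nor covered by $J$, such that $I$ contains a weak vertex of $K$ with a neighbor in $J$, and either $K$ is not regular or $I\cup J$ covers $K$. Let $e_J$ be the mass of the bad outcomes.

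We bound the contribution of a fixed core $K$ to $\sum_J e_J$. A weak vertex of $K$ has neighbors in at most $\varepsilon q$ of the sets $J$ that miss $K$. So irregular outcomes contribute $o(1)$. At most $q^{1/50}$ sets $J$ contain a hub of $K$. Each contributes at most $D$ more, since $I$ must meet a fixed profile that $J$ misses. For the other sets $J$, the set $I$ itself must cover $K$, which has mass at most $4r$. These contribute at most $4r\varepsilon q$. The total is $O(q/\sigma)$.

Now consider an outcome that is not bad for $J$, and in which $I$ avoids $J$ and its strong neighbors. Add $J$ to $I$ and remove the neighbors of $J$. Refill each core that lost a vertex and is neither met nor covered by $J$, using a clear vertex with no light neighbor in $J$. By Lemma~\ref{weights}, the weight increases. So $R\cup J$ contains a heavier independent set than $R\setminus J$ does.

This last event is independent of $R\cap J$. If it occurs and $J\subseteq R$, then $I$ meets $J$. So its mass is at most $|J|\rho^{-|J|}\le2|J|$. Thus the total mass $\psi$ is at most $3|J|+e_J$ plus the number of strong neighbors of $J$.
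\end{proof}

\section{Vertices outside the cliques}\label{sec4}

The next lemma is a version for schemes of the density theorem of Kelly and Postle~\cite{KP}. As in their work, we color a few vertices at random and finish greedily. The distinction between sparse and dense neighborhoods is the one familiar from Molloy and Reed~\cite{MR}.

\begin{lemma}\label{sparse}
If $X\subseteq V$ meets no core, then $2e(X)+2e(X,V\setminus X)\ge(q+\sigma)|X|$.
\end{lemma}
\begin{proof}
Suppose not, and choose $W\subseteq X$ to maximize
$$(q+\sigma)|W|-2e(W)-\tfrac32e(W,V\setminus W).$$
Then $W$ is nonempty. For $v\in S\subseteq W$, let $s(v)$, $f(v)$, and $u(v)$ count the neighbors of $v$ in $S$, in $W\setminus S$, and in $V\setminus W$. Comparing $W$ with $W\setminus S$ shows that the average of $s+\frac12f+\frac32u$ over $S$ is at most $q+\sigma$.

Take a scheme for $G-W$. Activate each vertex of $W$ independently with probability $1/(20q)$, in such a way that active vertices lie in $R$. Add to $I$ each active vertex that has no active neighbor and no neighbor in $I$. Each vertex of $W$ now has mass at most $1/10$. Define the {\it saving} of $v$ to be $\kappa\,\mathbb E\max(|I\cap N(v)|-1,0)$.

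We claim that every nonempty $S\subseteq W$ has a vertex whose saving is at least $s+f/10+u-q+3$. Given this, order $W$ so that each $v$ is such a vertex for the set consisting of $v$ and its predecessors. We raise the masses to one in this order; savings never decrease. When we reach $v$, the event that $v$ is inactive and has no neighbor in $I$ has mass more than $2$. Given this event, $v$ lies in $R$ with probability at least $1/2$. So we can give $v$ mass one. In the end we get $\psi\le\kappa$, a contradiction.

Suppose the claim fails for $S$, and put $y=s+\frac12f+\frac32u-q+3$. Then $y\ge\frac25f+\frac12u$ throughout $S$. Hence $u\le2y$ and $0\le\deg(v)-q\le3y(v)$. The average of $y$ is at most $2\sigma$, and $s\min(y,q)\le2qy$. So some $v\in S$ satisfies $y(v)\le6\sigma$ and
$$\sum_{x\in N(v)\cap S}\min(y(x),q)\le12\sigma q .$$
Let $A$ be the set of $x\in N(v)\cap S$ with $y(x)\le q/60$. Then $|A|=q\pm O(\sigma)$. For $x\in A$ the excess $\deg(x)-q$ is at most $q/20$, and these excesses sum to at most $36\sigma q$.

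{\bf Case 1:} $A$ has at least $\sigma^2q$ nonadjacent pairs. Given such a pair, the original set $I$ avoids the neighbors of both its vertices with mass at least $q/2$. Independently, with probability at least $1/(500q^2)$, both are active and no other vertex that is in $A$ or adjacent to them is active. These events are disjoint for different pairs. So $v$ has saving at least $\sigma^2/1000>\deg(v)-q+3$, a contradiction.

{\bf Case 2:} $A$ has fewer nonadjacent pairs. Let $A'$ consist of the vertices of $A$ with at most $q/20$ nonneighbors in $A$. Then $|A'|\ge q-O(\sigma^2)$, and each vertex of $A'$ has at most $q/8$ neighbors outside $A'$. A clique of size $q-r$ in $A'$ could be added to our family of cores. So there is none, and $A'$ contains $\sigma^3$ disjoint nonadjacent pairs.

Call an unpaired vertex of $A'$ {\it late} if it has excess at most $\sigma^2$ and at most $10\sigma^2$ nonneighbors in $A$. At least $q/2$ vertices are late. Take a scheme for $G-A'$. Insert the pairs one at a time, adding both vertices of a pair on a common event of mass one. Next insert the other vertices that are not late; each has at most $2q/3$ neighbors that are not late. Finally, a late vertex is adjacent to both vertices of at least $\sigma^3/2$ pairs. So $I$ meets its neighborhood with mass at most $q-1$, and we can insert it as well. Again $\psi\le\kappa$, a contradiction.
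\end{proof}

\section{Reductions}\label{sec5}

A pin of $K$ is {\it shared} if it is also a pin of another core. It is {\it free} if it is not shared and has weight at most $\lambda_K$. A pin that is neither shared nor free is rich.

Let $Q^\circ_K$ consist of $K$ and its free pins. These sets are pairwise disjoint. Two hubs of $K$ that are not pins of $K$ are {\it rivals} if, for at least $q^{1/10}$ layers $G_i$, some component of $G_i[Q^\circ_K]$ is adjacent in $G_i$ to both. There are at most $q^{1/25}$ pairs of hubs. So when we delete $Q^\circ_K$, we can join every pair of rivals by an edge and keep the thickness at most $t$: use a different layer for each pair, and draw the edge along a deleted path. We can do this for several cores at once, joining the rivals that survive.

A {\it thin cover} of $K$ is a cover that consists of hubs of $K$, and contains no pin of $K$ and no two rivals.

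\begin{lemma}\label{thin}
If $k=\ell=1$, then $K$ has a thin cover.
\end{lemma}
\begin{proof}
Suppose not. Delete $Q^\circ$, join the rivals, and take a scheme. Then $I$ covers $K$ only if it contains one of the $q-|Q^\circ|$ remaining pins. So we can fill $K$ with mass at least $|Q^\circ|$, contrary to~(\ref{no}).
\end{proof}

Suppose $k=\ell\le1$. A {\it loose pair} of $K$ is a nonadjacent pair $P\subseteq Q^\circ_K$. Another core $K'$ is {\it easy} for $P$ if $k(K')=\ell(K')=2$, all its pins are free, and it has no thin cover disjoint from $P$.

\begin{lemma}\label{pair}
Every loose pair $P$ of $K$ is rich, or covers another core that is not easy for $P$.
\end{lemma}
\begin{proof}
Suppose not, and let $\mathcal K$ be the set of other cores covered by $P$. They are all easy, and $w(P)\le\lambda_K+\sum_{K'\in\mathcal K}\lambda_{K'}$. Delete $K\cup P$ and the sets $Q_{K'}$ for $K'\in\mathcal K$. Join the surviving rivals of each $K'$, and take a scheme.

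The set $I$ never covers any $K'\in\mathcal K$. So we can fill $K'$ with mass at least $q=|Q_{K'}|+1$. Since $|Z_K|=r+1$, we can fill $K$ with mass at least $q-|Z_K\setminus P|=|K\setminus P|+1$. This recovers all of the deleted weight, contrary to~(\ref{no}).
\end{proof}

\begin{lemma}\label{tokens}
Suppose $k=\ell\le1$, and $K$ has $j<2-k$ pins that are not free. Then $K$ has $2-k-j$ disjoint loose pairs.
\end{lemma}
\begin{proof}
Let $Y=K\cup Z$, a set of $q+1$ vertices. We first show that Lemma~\ref{ident} applies to no $x\in Y$ with $Y-x\subseteq Q^\circ$. If it does, take a scheme for the smaller graph that it provides. When $x\in I$, add $z$ if $z\in R$. When $x\notin I$, fill $K$ if it is regular. This adds to $\kappa\,\mathbb E\,w(I)$ at least
$$\rho\,w(z)+(\kappa-1-o(1))\lambda_K\ \ge\ w(z)+(q-1)\lambda_K\ \ge\ w(Y-x),$$
contrary to~(\ref{no}).

If $k+j=1$, then $Y\setminus Q^\circ$ is a single vertex, so $Q^\circ$ is not a clique. If $k=j=0$, then $Y=Q^\circ$, and its nonadjacent pairs form neither a star nor a triangle. So two of them are disjoint.
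\end{proof}

The {\it tokens} of a core are its pins that are not free, together with the loose pairs from Lemma~\ref{tokens} when that lemma applies. For each of these pairs that is not rich, choose one core as in Lemma~\ref{pair} and call it the {\it sponsor} of the pair. The core that has the pair as a token is its {\it owner}.

Let $\tau(K)$ be the number of tokens of $K$, and let $\pi(K)$ be the number of pairs that $K$ sponsors. These pairs are disjoint covers of $K$, and they miss $Q_K$. Hence both vertices of each pair are hubs of $K$, and $\pi\le\ell$. Define the {\it balance} of $K$ by
$$b(K)=4\ell-2k-4+\tau-\pi .$$

\section{Upper bounds on the number of edges}\label{sec6}

A {\it frame} of $K$ consists of the edges of $G[Q]$, together with $\ell$ edges from each typical vertex to hubs outside $Q$. A direct count shows that a frame has
\begin{equation}\label{frame}
3t|Q|+3t(2\ell-k-2)\pm O(q/\sigma)
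\end{equation}
edges. Given $\ell$ disjoint covers that miss $Q$, we {\it build a frame on them} by taking one edge from each typical vertex to a hub in each cover.

A vertex is {\it outer} if it is strong or is a hub of some core; otherwise it is {\it inner}. A core contains at most $q^{1/50}$ outer vertices. A layer is {\it calm} for $K$ if the hubs of $K$ and the outer vertices in $K$ together form an independent set in it. All but $o(q)$ layers are calm.

A {\it cell} of a frame in a layer is a maximal planar graph, on at least three vertices, that is made of frame edges of that layer and contains all such edges at its inner vertices. A frame is {\it rigid} if it has a cell in all but $O(q/\sigma)$ layers.

\begin{lemma}\label{rigid}
Every core has $b\ge-2$. Equality holds only if $k=\ell$ and $(k,\tau,\pi)$ is $(0,2,0)$, $(1,1,1)$, or $(2,0,2)$. If $b<0$, then $K$ has a rigid frame. If also $\pi=\ell$, then this frame can be built on the pairs that $K$ sponsors.
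\end{lemma}
\begin{proof}
Given a frame, let $Y$ be $Q$, or $Q$ with one pin removed. The {\it pieces} of a layer $G_i$ are the components of $G_i[Y]$. The {\it attachments} of a piece are the vertices outside $Y$ joined to it by frame edges of $G_i$. The {\it surplus} of the layer is its number of frame edges minus $3|Y|$. By (\ref{frame}), the average surplus is
$$3(2\ell-k-2)+3|Q\setminus Y|\pm O(1/\sigma).$$
By Euler's formula, the surplus is at most three times the number of vertices that are attachments. Applying the formula to each piece gives two sharper facts.
\begin{itemize}
\item[(a)] If every piece has at most one attachment, then the surplus is at most $-3$. Equality requires a single piece, which forms a cell with its attachment.
\item[(b)] If every piece has at most two attachments, then the surplus is at most $0$. Equality requires every piece to form a cell with its attachments.
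\end{itemize}

If $k=\ell=0$, then (\ref{frame}) shows that $G_i[Q]$ is maximal planar in all but $O(q/\sigma)$ layers. Next suppose that $k=\ell=1$ and at most one pin is not free. Build a frame on a thin cover from Lemma~\ref{thin}, and take $Y=Q^\circ$. In all but $q^{1/25+1/10}$ layers, no piece has two attachments in the cover. The exceptional layers have total surplus at most $o(q)$. If all pins are free, then the average surplus is $-3\pm O(1/\sigma)$, and the frame is rigid by (a). Otherwise the average is $\pm O(1/\sigma)$, and the frame is rigid by (b).

In particular, let $K'$ be the owner of a sponsored pair. All but $O(q/\sigma)$ layers $G_i$ are calm for $K'$ and have a cell $\Delta$ that contains $Q_{K'}$. In such a layer the following hold.
\begin{itemize}
\item[(c)] The vertices of the pair are joined by a path whose interior lies in $K'$.
\item[(d)] For $K\ne K'$, no component of $G_i[Q_K]$ has two neighbors in $G_i$ among the vertices of the sponsored pairs owned by $K'$.
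\end{itemize}
Statement (c) holds because a triangulation stays connected when we delete an independent set. For (d), let $x$ and $y$ be two such neighbors. They are nonadjacent in $\Delta$, so the cycle formed by the neighbors of $x$ in $\Delta$ separates them. The component must contain a vertex of this cycle. That vertex lies outside $K'$, so it is a hub of $K'$. This contradicts calmness.

We now go through the values of $k$ and $\ell$, taking $Y=Q$ from here on.

{\bf Case 1:} $\ell>k$. Here $b\ge2\ell-2-\pi$, which is nonnegative unless $\ell=\pi=1$ and $k=0$. In that event, a frame built on the pair has average surplus $\pm O(1/\sigma)$. This contradicts (a) and (d).

{\bf Case 2:} $k=\ell\le1$. By Lemma~\ref{tokens} we have $\tau\ge2-k$, so $b=2k-4+\tau-\pi\ge-2$, with equality only as stated. We have already found a rigid frame when $k=0$, and also when $k=1$, $\pi=0$, and $b<0$. If $k=\pi=1$, then a frame built on the pair is rigid by (a) and (d).

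{\bf Case 3:} $k=\ell=2$. Here $b=\tau-\pi\ge-2$. If $\pi=2$, then a frame built on the pairs is rigid by (b) and (d). Otherwise $b<0$ forces $\pi=1$ and $\tau=0$. Since $K$ is not easy for the pair $P$ that it sponsors, it has a thin cover disjoint from $P$. Build a frame on these two covers.

As before, we may ignore the layers in which a piece has two attachments in the thin cover. Every other layer has surplus at most $3$. Indeed, a piece can contribute a positive amount, at most $3$, only if it is attached to both vertices of $P$. If there are several such pieces, then for each of them we can identify the two vertices of $P$ through another one, and so none contributes a positive amount. Now (b) and (d) show that the frame is rigid.

{\bf Case 4:} $k=\ell\ge3$. Here $b\ge2k-4-\pi$, so $b<0$ only if $k=\pi=3$ and $b=-1$. Build a frame on the three pairs. The average surplus is $3\pm O(1/\sigma)$. By (b) and (d), the three owners are distinct.

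So in all but $O(q/\sigma)$ layers, (c) lets us contract each pair to a vertex. This creates no parallel frame edges, so the surplus in these layers is at most $3$. Equality therefore holds in all but $O(q/\sigma)$ of them. When it holds, the contracted frame is a triangulation in which the three new vertices are independent, so there is only one piece. By (d), this piece has only one attachment in each pair. Thus it forms a cell with its attachments.
\end{proof}

Fix a frame for every core, chosen as in Lemma~\ref{rigid} when $b<0$. Let $G^*$ be the spanning subgraph formed by all the frames and all edges between strong vertices. Let $N^-$ be the number of cores with $b<0$.

\begin{lemma}\label{blocks}
$e(G^*)\le3tn-3tN^--\frac t4(N-N^-)+O(qN/\sigma)$.
\end{lemma}
\begin{proof}
For a plane graph $H$ with $c(H)$ components,
\begin{equation}\label{euler}
3|V(H)|-e(H)=3c(H)+\sum_{B}\bigl(3|V(B)|-3-e(B)\bigr),
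\end{equation}
where $B$ runs over the blocks. The term for a single edge is $2$. The term for a larger block is $3$, plus $m-3$ for each of its faces of length $m$.

Consider a layer of $G^*$ that is calm for $K$. Every edge at an inner vertex of $K$ belongs to the frame of $K$. So a path that leaves a cell and returns to it must join two outer vertices of the cell. These are nonadjacent, so they lie on no common face of the cell. Hence there is no such path, and the cell is a block. It has inner vertices, and they all lie in $K$. When $b<0$ and there is a cell, we credit $K$ with $3$ from this block.

Now suppose $b\ge0$. A layer contains at most $3q$ edges of $K$. So all but $o(q)$ layers are calm and contain an edge between inner vertices of $K$. Let $B$ be the block containing such an edge. If $B$ is that edge alone, we credit $K$ with $2$. If an inner vertex of $K$ lies on a face of $B$ of length $m\ge4$, we credit $K$ with $1/4$. The face can afford this, as $m-3\ge m/4$.

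Otherwise all faces of $B$ at inner vertices of $K$ are triangles. Let $x$ be an outer vertex adjacent in $B$ to an inner vertex of $K$. Going around $x$ and using calmness, we see that all its neighbors in $B$ are inner vertices of $K$. So $B$ contains no inner vertex of another core, and we credit $K$ with $3$. Summing (\ref{euler}) over the layers completes the proof.
\end{proof}

\section{Proof of the theorem}\label{sec7}

Call a core {\it neutral} if $b=-2$, none of its tokens is a rich pair or an unshared pin, and each of its shared pins belongs to exactly two cores. These are the cores from which our count gains nothing.

Say that two cores are {\it linked} once for each pin that they share, and once for each pair that one owns and the other sponsors. By Lemma~\ref{rigid}, a neutral core has exactly two links. So the neutral cores form paths and cycles.

Each of these cycles has at least $M+2$ cores. To see this, suppose one has $m<M+2$ cores, and let their frames have $n'$ vertices in all. These vertices lie in the sets $Q$ of the cycle. Since every balance is $-2$, (\ref{frame}) shows that the frames have at least $3tn'-3tm-O(Mq/\sigma)$ edges. But cells are blocks, and each layer has at least one component. So (\ref{euler}) allows at most $3tn'-3tm-3t+O(Mq/\sigma)$ edges, a contradiction.

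A {\it chain} is a sequence $K_0,\dots,K_{M+1}$ of distinct neutral cores, each linked to the next. Put $Y_i=K_i\cup Z_{K_i}$. This set has $q+1$ vertices: those of $Q_{K_i}$, and one from each pair that $K_i$ sponsors. For neutral cores, two such sets have exactly one common vertex for each link between the cores. Let $x_i$ be the common vertex of $Y_i$ and $Y_{i+1}$. The {\it interior} of the chain is
$$S=(Y_1\cup\dots\cup Y_M)\setminus\{x_0,x_M\}.$$
It lies in $Q_{K_1}\cup\dots\cup Q_{K_M}$. We call the chain {\it isolated} if $S$ misses $Z_K$ for every core $K$ that is not neutral.

\begin{lemma}\label{chain}
The interior of an isolated chain contains a rich set.
\end{lemma}
\begin{proof}
Write $\lambda_i=\lambda_{K_i}$ and $\Lambda=\lambda_1+\dots+\lambda_M$, and let $\lambda_j$ be the smallest term of this sum. A subset of $S$ can meet or cover only the cores $K_1,\dots,K_M$. So if the lemma fails, then every independent set $J\subseteq S$ with $|J|\le M+1$ satisfies
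\begin{equation}\label{poor}
w(J)\le\sum_{i\,:\,J\cap Y_i\ne\emptyset}\lambda_i .
\end{equation}

We now shrink $G$, and at the same time partition $S\cup\{x_0,x_M\}$ into independent sets, which we call {\it parts}. At first all parts are single vertices. For $i=j+1,\dots,M$ in turn, we do the following in the current graph. If $Y_i-x_i$ has two nonadjacent vertices, unite their parts and delete $Y_i-x_i$. Otherwise apply Lemma~\ref{ident} to $Y_i$ and $x_i$, and unite the parts of the two identified vertices. Then do the same for $i=j-1,\dots,1$, with $x_{i-1}$ in place of $x_i$. Finally delete what remains of $S$.

The resulting graph has thickness at most $t$. Each part is independent in $G$ and has at most $M+1$ vertices. For $1\le i\le M$, the set $Y_i$ meets at most $q$ parts if $i\ne j$, and at most $q+1$ if $i=j$. The parts containing $x_0$ and $x_M$ survive as single vertices. Let $s_i$ be the number of these two parts that meet $Y_i$.

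Take a scheme for the resulting graph. When $x_0$ or $x_M$ lies in $I$, add the vertices of its part that lie in $R$. By (\ref{poor}), the contribution of the two parts to $\kappa\,\mathbb E\,w(I)$ falls short of their weight by at most $2(1-\rho)\Lambda$. We can now fill each $K_i$, for $1\le i\le M$, with mass at least $\kappa-s_i-o(1)$. By (\ref{poor}), the deleted parts have total weight at most $\lambda_j+\sum_i(q-s_i)\lambda_i$. Therefore
$$\kappa\,\mathbb E\,w(I)-w(V)\ \ge\ \Bigl(\frac{3\delta}4-o(1)\Bigr)\Lambda-\lambda_j\ >\ 0,$$
since $\lambda_j\le\Lambda/M\le\delta\Lambda/2$. This contradicts~(\ref{no}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $X$ be the set of vertices that lie in no core and are not pins. Each of them is strong and rich. Write $d^*(v)$ for the number of strong neighbors of $v$, and let $T$ be the sum of $d^*(v)$ over the strong vertices outside $X$. For a pin $p$, let $m_p$ be the number of cores of which it is a pin. Then
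$$n=|X|+\sum_K|Q_K|-\sum_p(m_p-1).$$
Each frame has only $o(q)$ edges between strong vertices, and the frames have no other edges in common. So (\ref{frame}) and Lemma~\ref{rich}, applied to the vertices of $X$, give
\begin{multline}\label{lower}
e(G^*)-3tn\ \ge\ \frac{3t}2\sum_K(4\ell-2k-4)+3t\sum_p(m_p-1)\\
+\frac T2-3|X|-O(qN/\sigma).
\end{multline}

We first show that $X$ is small. Since $e(G)\le3tn$ and $k\le\ell$, inequality (\ref{lower}) gives
$$e(X,V\setminus X)\ \le\ T+6t\sum_K\ell+e(G)-e(G^*)\ \le\ 13tN+6|X| .$$
Also $2e(X)\le(q+2)|X|$. So Lemma~\ref{sparse} yields $(\sigma-14)|X|\le26tN$. Thus $N>0$, and the term $3|X|$ in (\ref{lower}) is $O(qN/\sigma)$.

Choose a maximal family of chains with no cores in common. Let $C$ be the number of these that are isolated, and choose a rich set in each by Lemma~\ref{chain}. Consider these sets together with the tokens that are rich pairs or unshared pins. They are pairwise disjoint and avoid $X$. A weak vertex has at most $2\varepsilon q$ strong neighbors. So by Lemma~\ref{rich}, each of these sets contributes at least $2t$ to $T/2$, apart from a total error of $O(qN/\sigma)$.

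We divide the term $3t(m_p-1)$ equally among the cores of $p$. Each receives $3t/2$ if $m_p=2$, and at least $2t$ if $m_p\ge3$. For each sponsored pair, we move $3t/2$ from the sponsor to the owner. After this, each core $K$ accounts for at least $\frac{3t}2b(K)$ on the right side of (\ref{lower}). Lemma~\ref{blocks} now gives
\begin{equation}\label{final}
2tC+\sum_Kg(K)\ \le\ O(tN/\sigma),
\end{equation}
where $g(K)$ is the amount for which $K$ accounts, increased by $3t$ if $b<0$ and by $t/4$ otherwise.

By Lemma~\ref{rigid}, we always have $g(K)\ge0$, and $g(K)\ge t/4$ unless $K$ is neutral. Since $k,\pi\le\ell$, we also have $g(K)\ge\frac{3t}2(\ell+\tau-4)$. So (\ref{final}) implies that
$$C+\sum_{K\text{ not neutral}}(1+\ell+\tau+\pi)=O(N/\sigma).$$

A core $K$ that is not neutral has no pin in the interior of a chain. So it prevents at most $\ell(K)$ of our chains from being isolated. It also has at most $\tau(K)+\pi(K)$ links to neutral cores. Hence the number of our chains and the number of maximal paths of neutral cores are both $O(N/\sigma)$. Every cycle of neutral cores contains one of our chains. By the maximality of the family, there are $O(MN/\sigma)$ neutral cores. Altogether $N=O(MN/\sigma)$, which is impossible when $\sigma$ is large in terms of $M$. This completes the proof.
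\end{proof}

\section{Concluding remarks}

By linear programming duality, Theorem~\ref{main} says that for any nonnegative weights on a graph of thickness $t$, some independent set carries at least a fraction $1/(6t-2+o(1))$ of the total weight. So for large $t$, a counterexample to Problem~\ref{prob} would have a gap of almost one between its chromatic and fractional chromatic numbers.

The proof needs $\delta>0$ for two reasons. It pays for the vertices left out of $R$, and it pays for the one core at which we cut a chain in Lemma~\ref{chain}. We do not know whether $\chi_f\le6t-2$ holds exactly for large $t$. Ordinary coloring presents a further difficulty: the weight function $w$, which tells us which pins can be deleted, has no obvious counterpart there.

\end{document}
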